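\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,a4wide,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
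\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\MFst}{\mathrm{MF}^{\mathrm{st}}}
\newcommand{\Dper}{\mathrm{D}^{\mathrm{per}}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\TFl}{\mathrm{T}^*\mathrm{Fl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Koszul factorizations and the Chern character of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Rozansky proved that the triply graded homology of a braid closure is the hypercohomology of a two-periodic complex on \(\Hilb_n(\CC^2)\), the value of their Chern functor \(\CH\) on the braid. We give a short proof, which consists of reading one Koszul matrix factorization from its two ends. The same device shows that the left adjoint \(\HC\) of \(\CH\) has central image, and we also reprove that \(\HC\) is monoidal.
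\end{abstract}

\maketitle

\section{Introduction}

Let \(V=\CC^n\), \(G=\mathrm{GL}(V)\), \(\frg=\End(V)\) and \(\TT=\CC^*_q\times\CC^*_t\). Oblomkov and Rozansky \cite{OR16,OR} realize a braid \(\beta\in\Br_n\) as an object \(\Phi(\beta)\) of the monoidal category \((\MFst,\star)\) of \(G\times\TT\)-equivariant matrix factorizations of
\[
W=\Tr X(Y_1-Y_2)\quad\text{on}\quad(\frg\times\TFl\times\TFl\times V)^{\mathrm{st}}.
\]
Here \(Y_1,Y_2\) are the two moment maps. The triply graded homology of the closure of \(\beta\) is
\begin{equation}\label{eq:H}
\mathrm{H}(\beta)=\Ext\bigl(\Phi(1),\Phi(\beta)\otimes\Lambda^\bullet\cB\bigr),
\end{equation}
where \(\cB\) is the bundle with fiber \(V^*\) and the arguments are ordered as in \cite[\S6]{OR}.

The Chern functor \(\CH\) of \cite{OR} goes from \(\MFst\) to the category \(\Dper(\Hilb)\) of two-periodic \(\TT\)-equivariant complexes on \(\Hilb=\Hilb_n(\CC^2)\). The purpose of this note is a direct proof of the main theorem of that paper, \cite[Theorem 1.0.2]{OR}.

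\begin{theorem}[Section~\ref{sec:proof}]\label{thm:main}
Let \(\beta\in\Br_n\) and \(k\in\mathbb{Z}\), and let \(FT\) be the full twist. Then
\begin{gather*}
\mathrm{H}(\beta)\cong\HH\bigl(\Hilb,\CH(\Phi(\beta))\otimes\Lambda^\bullet\cB\bigr),\\
\CH(\Phi(\beta\cdot FT^k))\cong\CH(\Phi(\beta))\otimes\det(\cB)^k.
\end{gather*}
\end{theorem}

The original proof constructs a second functor \(\HC\), shows that it is adjoint to \(\CH\), and computes its value on the unit. These results are then carried through framed, stable and linearized categories and across a Koszul duality equivalence. We replace all of these steps by one formula:
\begin{equation}\label{eq:key}
\iota_*\CH(\cC)\cong\mu_*\Delta^!\cC,\qquad \cC\in\MFst.
\end{equation}
Here \(\iota\) embeds \(\Hilb\) in the noncommutative Hilbert scheme, \(\Delta\) is the diagonal, and \(\mu\) forgets the flag. The hypercohomology of the right side is \(\Ext(\Phi(1),\cC)\). To prove \eqref{eq:key} we write the relevant potential as \(\Tr((g-1)[R,X])\). Its Koszul factorization resolves the locus \([X,R]=0\), which gives the left side. It also resolves the locus \(g=1\), which gives the right side.

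The structural result \cite[Theorem 1.0.1]{OR} is therefore not needed for Theorem~\ref{thm:main}. It too has a short proof, which we give afterwards.

\begin{theorem}[Propositions~\ref{prop:adj} and~\ref{prop:central}]\label{thm:HC}
The functor \(\CH\) has a left adjoint \(\HC\), and \(\Dper(\Hilb)\) has a monoidal structure for which \(\HC\) is monoidal. Moreover, \(\HC(\cA)\star\cC\cong\cC\star\HC(\cA)\), naturally in \(\cA\in\Dper(\Hilb)\) and \(\cC\in\MFst\). In particular this holds for \(\cC=\Phi(\beta)\).
\end{theorem}

As in the statement of \cite[Theorem 1.0.2]{OR}, the homomorphism \(\Phi\) with values in \(\MFst\) is given data; we do not revisit its construction (\cite{OR16}, \cite[\S4.2]{OR}). The only further fact about braids that we use is
\begin{equation}\label{eq:FT}
\Phi(\beta\cdot FT^k)\cong\Phi(\beta)\otimes\det(\cB)^k.
\end{equation}
It comes from the earlier paper \cite{OR17}, where the Jucys--Murphy braids are shown to act by tautological line bundles, and it is an input of the original proof as well. We do not treat the application to localization formulas, \cite[Theorem 1.0.3]{OR}.

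Let us indicate the origin of the ingredients. The correspondence defining \(\CH\) and the substitution \(Y=Rg\) are taken from \cite{OR}; see also the exposition \cite{Ob}. The correspondence is a relative of the one which computes the trace of the affine Hecke category \cite{BNP,BLM}. The two descriptions of a Koszul factorization are \cite[Proposition 3.20]{BFK}, see also \cite[\S1.6]{PV}, and they underlie global Kn\"orrer periodicity \cite{Orl,Is,Sh,Hir}. Centrality is proved in \cite{OR} by row operations for invertible Koszul factorizations, with a remark that the Koszul hypothesis can be removed. What is added here is the route through \eqref{eq:key} and the proof of Proposition~\ref{prop:central}. For Soergel bimodules, a statement like Theorem~\ref{thm:main} was conjectured in \cite{GNR}, and versions of it were obtained by other methods in \cite{GH,HL}.

Section~\ref{sec:MF} fixes conventions and recalls the Koszul lemma. Section~\ref{sec:CH} defines \(\CH\) and checks that it is the functor of \cite{OR}. Theorem~\ref{thm:main} is proved in section~\ref{sec:knot}, and Theorem~\ref{thm:HC} in section~\ref{sec:center}.

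\section{Matrix factorizations}\label{sec:MF}

\subsection{General facts}

All varieties are smooth and quasi-projective. Unless stated otherwise, everything is \(\TT\)-equivariant and all functors are derived. We write \(q,t\) for the basic characters of \(\TT\).

A potential on \(S\) is an invariant section \(W\) of \(\cO_S\otimes t^2\). A factorization of \(W\) is a \(\mathbb{Z}_2\)-graded quasi-coherent sheaf \(\cF\) with an odd map \(D\colon\cF\to\cF\otimes t\) such that \(D^2=W\). The shift \([1]\) changes parity and tensors by \(t\), so \([2]=\otimes\, t^2\). By a \emph{grading shift} we mean a power of \([1]\) composed with a twist by a character of \(\TT\).

Let \(\mathrm{D}(S,W)\) be the derived category of factorizations, and let \(\MF(S,W)\) consist of the direct summands of coherent ones. For \(W=0\) we are simply inverting quasi-isomorphisms, and \(\Dper(S)=\MF(S,0)\) consists of the complexes with coherent cohomology. For \(\phi\colon S\to S'\) put
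\[
\omega_\phi=\omega_S\otimes\phi^*\omega_{S'}^{-1}[\dim S-\dim S'],\qquad \phi^!=\phi^*(-)\otimes\omega_\phi,
\]
so that \((\psi\phi)^!=\phi^!\psi^!\). We use the following standard formalism; see \cite[\S3]{BFK}, \cite{EP} and \cite[\S2]{Hir}.

\begin{enumerate}
\item[(M1)] Every factorization is isomorphic to a locally free one, of finite rank if it is coherent. For \(\cF\) of finite rank, \(\Ext(\cF,\cF')=\HH(\cF^\vee\otimes\cF')\), and \(\Hom\) is the even invariant part of \(\Ext\). The functor \(\phi^*\) is left adjoint to \(\phi_*\). The projection formula holds, and so does base change for Tor-independent cartesian squares. Projective push-forwards preserve \(\MF\).
\item[(M2)] The support of \(\cF\in\MF(S,W)\), that is, the set of points where its fiber is not acyclic, is a closed subset of the critical locus of \(W\). The object vanishes off its support. Restriction to an open set containing the critical locus is an equivalence.
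\item[(M3)] If \(\phi\) is proper on the support of \(\cF\in\MF\), then \(\phi_*\cF\in\MF\) and \(\Ext(\phi_*\cF,\cF')=\Ext(\cF,\phi^!\cF')\).
\end{enumerate}
Property (M3) is Grothendieck duality. It reduces to the projective case by extending \(\cF\) by zero to a smooth equivariant relative compactification. Section~\ref{sec:knot} needs only (M1) and the case of a closed embedding in (M3).

\begin{remark}
Direct summands are admitted so that (M3), and with it convolution, is available. On \(\Hilb\) this adds no objects. Indeed, \(\Hilb\) has an equivariant tilting bundle whose endomorphism ring has finite global dimension \cite{BKR,Hai}, and lifting a finite projective resolution presents any complex with coherent cohomology as an iterated cone of vector bundles. We do not use this below.
\end{remark}

\subsection{Koszul matrix factorizations}

Let \(E\) be a vector bundle of rank \(r\) on \(S\), and let \(a,b\) be invariant sections of \(E\) and \(E^\vee\otimes t^2\). Write \(\partial_b\) for contraction with \(b\). Then
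\[
\K(a,b)=\Bigl(\bigoplus_{k=0}^r\Lambda^kE[-k],\ a\wedge{}+\partial_b\Bigr)
\]
is a factorization of \(\langle a,b\rangle\). Let \(j_a,j_b\) be the embeddings of the zero schemes \(Z(a),Z(b)\).

\begin{lemma}[{\cite[Proposition 3.20]{BFK}}]\label{lem:K}
Let \(\cF\in\mathrm{D}(S,W)\). There are natural isomorphisms
\begin{align*}
\cF\otimes\K(a,b)&\cong j_{b*}j_b^*\cF&&\text{if \(b\) vanishes transversally,}\\
\cF\otimes\K(a,b)&\cong j_{a*}j_a^*\cF\otimes\det E[-r]&&\text{if \(a\) vanishes transversally.}
\end{align*}
\end{lemma}

\begin{proof}
By the projection formula we may take \(\cF=\cO\). Projection to \(\Lambda^0E\) gives a surjection of factorizations \(\K(a,b)\to\cO_{Z(b)}\). The operator \(\partial_b\) is exact on its kernel \(\K'\).

Let \(\cM\) be a locally free factorization of \(\langle a,b\rangle\) of finite rank. The differential of the complex \(\cM^\vee\otimes\K'\) is \(D=\partial_b+D_{\cM^\vee}+a\wedge\), and its terms have exterior degrees \(-1,0,1\). The lowest component of a local cycle \(x\) is killed by \(\partial_b\), so it has the form \(\partial_by\). The cycle \(x-Dy\) starts in a higher degree. After at most \(r+1\) steps we see that \(x\) is a boundary. Thus \(\Ext(\cM,\K')=0\), and taking \(\cM\cong\K'\) gives \(\K'=0\).

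For the second isomorphism, project to \(\Lambda^rE[-r]|_{Z(a)}\) and argue with \(a\wedge\) and the highest component.
\end{proof}

\section{Chern functor}\label{sec:CH}

\subsection{Main spaces}

A triple \((X,Y,v)\in\frg\times\frg\times V\) is \emph{cyclic} if \(\CC\langle X,Y\rangle v=V\). For such a triple,
\begin{equation}\label{eq:cyc}
a\in\frg,\quad[a,X]=[a,Y]=0,\quad av=0\qquad\Longrightarrow\qquad a=0.
\end{equation}
In particular \(G\) acts freely on cyclic triples. The quotient \(N\) is the noncommutative Hilbert scheme, a smooth quasi-projective variety \cite{Ki}. The equation \([X,Y]=0\) defines the closed embedding \(\iota\colon\Hilb\to N\) \cite[Theorem 1.9]{Na}.

A point \(\xi\in\TFl\) is a complete flag \(F_\bullet\) in \(V\) with an operator \(Y_\xi\) such that \(Y_\xi F_k\subset F_{k-1}\). We abbreviate \(Y_{\xi_k}\) to \(Y_k\). With \(g\in G\), set
\begin{align*}
P&=\{(X,\xi,v)\mid (X,Y_\xi,v)\text{ is cyclic}\}/G,\\
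\sX&=\{(X,\xi_1,\xi_2,v)\mid (X,Y_1,v),\ (X,Y_2,v)\text{ are cyclic}\}/G,\\
\sC&=\{(X,Y,v,g)\mid gv=v\text{ and }(X,Y,v),\ (X,gYg^{-1},v)\text{ are cyclic}\}/G,\\
\sZ&=\{(X,\xi,v,g)\mid (X,Y_\xi,v,g)\text{ satisfies the conditions defining }\sC\}/G.
\end{align*}
The group acts on \(g\) by conjugation. The torus scales \(X\) by \(q^2\), scales \(Y\) and \(Y_\xi\) by \(q^{-2}t^2\), and fixes the other coordinates. The potentials on \(\sX\) and \(\sC\) are
\[
W=\Tr X(Y_1-Y_2),\qquad W_\Dr=\Tr X(gYg^{-1}-Y),
\]
and \(\MFst=\MF(\sX,W)\). In \cite{OR} cyclicity is imposed for \(Y_1\) only. By (M2) this gives the same category, since \(Y_1=Y_2\) on the critical locus.

These spaces fit into a commutative diagram
\begin{equation}\label{eq:dia}
\begin{tikzcd}
 & P\arrow[dl,"\Delta"']\arrow[d,"\tilde e"]\arrow[r,"\mu"] & N\arrow[d,"e"]\\
\sX & \sZ\arrow[l,"f"]\arrow[r,"\pi"'] & \sC
\end{tikzcd}
\qquad f(X,\xi,v,g)=(X,g\xi,\xi,v).
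\end{equation}
The projective maps \(\mu,\pi\) forget the flag, \(e,\tilde e\) are the sections \(g=1\), and \(\Delta\) is the diagonal. We have \(f^*W=\pi^*W_\Dr\), and the unit of \(\MFst\) is \(\Phi(1)=\Delta_*\cO_P\).

The projection \(\sC\to N\) forgetting \(g\) is smooth, \(e\) is a section of it, and \(\sZ=\sC\times_NP\). Hence the square in \eqref{eq:dia} is cartesian and Tor-independent, and \(\omega_{\tilde e}=\mu^*\omega_e\). Base change gives
\begin{equation}\label{eq:bc}
e^!\pi_*\cong\mu_*\tilde e^{\,!}.
\end{equation}

A representation of \(G\times\TT\) defines a \emph{tautological bundle} on each of our spaces. All our maps come from equivariant maps before taking the quotient, so they respect these bundles. We write \(\cV\) for the bundle with fiber \(V\), so that \(\cB=\cV^\vee\).

\subsection{Construction of the functor}

Let \(E=\{a\in\End\cV\mid av=0\}\), a bundle of rank \(r=n^2-n\). Define a section \(s\) of \(E^\vee\otimes t^2\) on \(N\) by
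\[
\langle a,s(X,Y,v)\rangle=\Tr(a[X,Y]).
\]

\begin{lemma}\label{lem:Hilb}
The section \(s\) vanishes transversally, and \(Z(s)=\Hilb\).
\end{lemma}

\begin{proof}
At a zero of \(s\), the derivative in a direction \((\dot X,\dot Y,0)\) is the functional
\[
a\mapsto\Tr(\dot X[Y,a])+\Tr(\dot Y[a,X]).
\]
By \eqref{eq:cyc} no nonzero \(a\in E\) is killed by all these functionals. This proves transversality.

The annihilator of \(E\) under the trace form is \(\{vw\mid w\in V^*\}\). So \(s=0\) means that \([X,Y]=vw\) for some \(w\). By \cite[Proposition 2.8]{Na}, this equation forces \(w\) to vanish on \(\CC\langle X,Y\rangle v=V\). Thus the reduced scheme \(Z(s)\) contains \(\Hilb\) and has the same points.
\end{proof}

Following \cite{OR}, put \(R=Yg^{-1}\) on \(\sC\). Let \(\sC^\circ\subset\sC\) be the open neighborhood of \(e(N)\) on which \((X,R,v)\) is cyclic, and define
\[
\rho\colon\sC^\circ\to N,\quad(X,Y,v,g)\mapsto(X,R,v),\qquad\qquad a=g-1.
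\]
The pair \((\rho,a)\) identifies \(\sC^\circ\) with an open subset of the total space of \(E\) over \(N\), and \(e\) becomes the zero section. In these coordinates
\begin{equation}\label{eq:lin}
W_\Dr=\Tr X(gR-Rg)=-\Tr(a[X,R])=-\langle a,\rho^*s\rangle.
\end{equation}
Let \(L=\rho^{-1}(\Hilb)\), with its embedding \(i\colon L\to\sC^\circ\) and projection \(p\colon L\to\Hilb\). The potential vanishes on \(L\).

\begin{defn}\label{def:CH}
For \(\cF\in\MF(\sC,W_\Dr)\) and \(\cC\in\MFst\) set
\[
\Psi(\cF)=p_*i^*(\cF|_{\sC^\circ}),\qquad\CH(\cC)=\Psi(\pi_*f^!\cC).
\]
\end{defn}

We will see in Proposition~\ref{prop:Psi} that these complexes lie in \(\Dper(\Hilb)\).

\subsection{Comparison with the original definition}

Our \(\CH\) is the functor denoted \(\CH^{\mathrm{st}}_{\mathrm{loc}}\) in \cite[\S5.8]{OR}. That functor depends on a choice of gradings on its Koszul kernels, that is, on one overall grading shift, and Definition~\ref{def:CH} fixes the choice. To see the agreement we unwind the definition, ignoring grading shifts. Nothing later depends on this subsection.

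The construction of \cite{OR} allows an arbitrary \(g\in G\), adds a covector \(w\), and uses the potential \(W_\Dr+w(v-gv)\). By \eqref{eq:cyc}, \(g=1\) at its critical points, so we may work in any neighborhood of \(g=1\). Framing followed by the framed Chern functor \cite[\S\S4.3, 4.4, 5.1, 5.2]{OR} sends \(\cC\) to
\[
\pi_*f^*\cC\otimes\K(v-gv,w),
\]
where \(f\) and \(\pi\) are given by the same formulas as above.

One then passes to the coordinates \((X,R,v,w,g)\) with \(g\in\frg\) and applies the inverse of the Koszul duality functor \cite[\S\S5.5--5.7]{OR}. That functor pulls back from \(\Hilb\) to the locus \(\{w=0,\ [X,R]=0\}\) and pushes forward along the inclusion of this locus. The normal bundle is \(\End\cV\otimes t^2\), whose determinant is a character. So the inverse, being the right adjoint, restricts to the locus and pushes forward to \(\Hilb\).

After restriction, the factor \(\K(v-gv,0)\) is \(\cO_L\otimes\det\cV\) by Lemma~\ref{lem:K}. The outcome is therefore \(\Psi(\pi_*f^*\cC)\otimes\det\cV\). Finally, \(f\) is a map between two smooth spaces over \(P\), with relative tangent bundles \(E\) and the tangent bundle of \(\TFl\). The latter has trivial determinant, because \(\TFl\) has a \(G\)-invariant symplectic form. The exact sequence \(0\to E\to\End\cV\to\cV\to0\) now gives \(\omega_f=\det E^{-1}=\det\cV\), as required.

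\section{Knot invariants}\label{sec:knot}

\subsection{The closure formula}

\begin{proposition}\label{prop:Psi}
For \(\cF\in\MF(\sC,W_\Dr)\) there is a natural isomorphism \(\iota_*\Psi(\cF)\cong e^!\cF\). In particular \(\Psi(\cF)\in\Dper(\Hilb)\).
\end{proposition}

\begin{proof}
We work on \(\sC^\circ\). By \eqref{eq:lin}, \(\cF\otimes\K(a,\rho^*s)\) has potential zero. The section \(a\) vanishes transversally along \(e(N)\), and \(\omega_e=\det E[-r]\). The section \(\rho^*s\) vanishes transversally along \(L\), by Lemma~\ref{lem:Hilb} and the smoothness of \(\rho\). So both halves of Lemma~\ref{lem:K} apply:
\[
i_*i^*\cF\cong\cF\otimes\K(a,\rho^*s)\cong e_*e^!\cF.
\]
Apply \(\rho_*\), and use \(\rho i=\iota p\) and \(\rho e=\mathrm{id}\). The last assertion follows because \(e^!\cF\) has coherent cohomology and \(\iota\) is a closed embedding.
\end{proof}

\begin{corollary}\label{cor:key}
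Formula \eqref{eq:key} holds, naturally in \(\cC\in\MFst\).
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Psi}, \eqref{eq:bc} and the equality \(f\tilde e=\Delta\),
\[
\iota_*\CH(\cC)\cong e^!\pi_*f^!\cC\cong\mu_*\tilde e^{\,!}f^!\cC=\mu_*\Delta^!\cC.\qedhere
\]
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}\label{sec:proof}

Let \(\cU\) be a tautological bundle. The projection formula for \(\pi\) and \(p\) gives
\begin{equation}\label{eq:taut}
\CH(\cC\otimes\cU)\cong\CH(\cC)\otimes\cU.
\end{equation}
Apply Corollary~\ref{cor:key} to \(\cC\otimes\cU\) and take hypercohomology on \(N\). We obtain isomorphisms of \(\TT\)-modules
\[
\HH\bigl(\Hilb,\CH(\cC)\otimes\cU\bigr)\cong\HH\bigl(P,\Delta^!(\cC\otimes\cU)\bigr)\cong\Ext(\Delta_*\cO_P,\cC\otimes\cU).
\]
For \(\cC=\Phi(\beta)\) and \(\cU=\Lambda^j\cB\), \(0\le j\le n\), this is the first statement of the theorem, with all three gradings. The second statement is \eqref{eq:FT} combined with \eqref{eq:taut} for \(\cU=\det(\cB)^k\). \qed

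\begin{remark}
In \cite{OR16} the homology is presented as \(\HH(\mathbb{S}_\beta\otimes\Lambda^\bullet\cB)\), for a complex \(\mathbb{S}_\beta\) on the free flag Hilbert scheme. Our argument covers this form too. By construction \cite[\S\S1.3, 2.5]{OR17}, \(\Phi(\beta)\) is the push-forward of a factorization on the locus where \(X\) preserves the first flag. This locus meets the diagonal transversally in the free flag Hilbert scheme, and the factorization restricts there to \(\mathbb{S}_\beta\). So \(\Delta^*\Phi(\beta)\) is the push-forward of \(\mathbb{S}_\beta\) to \(P\). Since \(\TFl\) is symplectic, \(\Delta^!\) and \(\Delta^*\) differ by a grading shift depending only on \(n\).
\end{remark}

\section{Co-Chern functor and Drinfeld center}\label{sec:center}

\subsection{Kn\"orrer periodicity}

The following is a form of global Kn\"orrer periodicity \cite{Orl,Is,Sh,Hir}. Our gradings and hypotheses differ from those of the cited papers, so we deduce it from Proposition~\ref{prop:Psi}.

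\begin{proposition}\label{prop:Kn}
The functor \(\Psi\colon\MF(\sC,W_\Dr)\to\Dper(\Hilb)\) is an equivalence.
\end{proposition}

\begin{proof}
Differentiating \(W_\Dr\) in \(X\) and \(Y\) shows that, at a critical point, \(g\) commutes with \(Y\) and \(X\). Then \(g=1\) by \eqref{eq:cyc}. By (M2) we may replace \(\sC\) by \(\sC^\circ\), and \(e^!\cF=0\) implies \(\cF=0\). Hence \(\Psi\) is conservative, by Proposition~\ref{prop:Psi}. It has the left adjoint
\[
\Theta(\cA)=i_*(p^*\cA\otimes\omega_i),
\]
so it is enough to show that the unit \(\cA\to\Psi\Theta(\cA)\) is invertible.

For this we may forget \(\TT\) and replace \(N\) by an affine open subset. Then \(\Hilb\) becomes \(\operatorname{Spec}A\) with \(A\) regular. Its category \(\Dper\) is generated by \(\cO\) under shifts, cones and summands, so let \(\cA=\cO\). The cohomology of \(\Psi\Theta(\cO)\) is the \(A\)-algebra \(A'=\Ext(\Theta\cO,\Theta\cO)\), and the unit induces its structure map \(A\to A'\).

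The subvarieties \(e(N)\) and \(L\) meet transversally in \(\Hilb\). By base change, \(\iota_*\Psi\Theta(\cO)\cong e^!i_*\omega_i\) is the push-forward of a line bundle on \(\Hilb\). Thus \(A'\) is an invertible \(A\)-module. Each of its fibers is a one-dimensional algebra, hence is spanned by \(1\), and \(A\to A'\) is an isomorphism.
\end{proof}

\subsection{Convolution}

Before division by \(G\), the spaces \(\sC,\sZ,\sX\) consist of the arrows
\[
g\colon Y\to gYg^{-1},\qquad g\colon\xi\to g\xi,\qquad(\xi_1,\xi_2)\colon\xi_2\to\xi_1
\]
of three groupoids in which \(X\) and \(v\) stay fixed. Since \(G\) acts freely on the objects, we obtain groupoids \(\sC\rightrightarrows N\), \(\sZ\rightrightarrows P\) and \(\sX\rightrightarrows P\), with smooth source and target maps. The potentials are additive under composition, and \(\pi\) and \(f\) are maps of groupoids.

For such a groupoid \(\Gamma\), let \(\Gamma_k\) be the space of \(k\) composable arrows and \(m\colon\Gamma_k\to\Gamma\) the composition. For \(k=0\) this is the identity section. Convolution is the monoidal structure whose \(k\)-fold product is
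\[
\cF_1\star\dots\star\cF_k=m_*(\cF_1\boxtimes\dots\boxtimes\cF_k),
\]
where \(\boxtimes\) is the tensor product of the pull-backs to \(\Gamma_k\). On \(\sX\) this is the product of \(\MFst\). On \(\sC\) it preserves \(\MF(\sC,W_\Dr)\) by (M3), because all objects are supported at \(g=1\). We transport it to \(\Dper(\Hilb)\) along \(\Psi\).

\begin{defn}
The co-Chern functor is \(\HC=f_*\pi^*\Psi^{-1}\).
\end{defn}

\begin{proposition}\label{prop:adj}
The functor \(\HC\) takes values in \(\MFst\), is left adjoint to \(\CH\), and is monoidal.
\end{proposition}

\begin{proof}
Let \(\cD=\Psi^{-1}\cA\). The object \(\pi^*\cD\) is supported on \(\tilde e(P)\), where \(f\) restricts to the closed embedding \(\Delta\). By (M3), \(\HC(\cA)\in\MFst\) and
\[
\Hom(f_*\pi^*\cD,\cC)=\Hom(\pi^*\cD,f^!\cC)=\Hom(\cD,\pi_*f^!\cC)=\Hom(\cA,\CH(\cC)).
\]

It remains to check that \(\pi^*\) and \(f_*\) are monoidal. A chain of arrows in \(\sZ\) is determined by its image in \(\sC\) and its initial flag, so \(\sZ_k=\sC_k\times_{\sC}\sZ\). This fiber product is Tor-independent: for \(k\ge1\) the map \(m\) is smooth, and for \(k=0\) it is the square in \eqref{eq:dia}. By base change, \(\pi^*\) commutes with \(k\)-fold products.

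The map \(f\) is the identity on objects. Flat base change and the projection formula, applied to one factor at a time, give
\[
f_*\cF_1\boxtimes\dots\boxtimes f_*\cF_k\cong(f\times\dots\times f)_*(\cF_1\boxtimes\dots\boxtimes\cF_k).
\]
Applying \(m_*\), we see that \(f_*\) commutes with \(k\)-fold products. All these isomorphisms are the canonical base change and projection maps. They are therefore compatible with regrouping the factors, that is, with the associativity and unit constraints.
\end{proof}

\subsection{Centrality}

\begin{proposition}\label{prop:central}
For \(\cD\in\MF(\sC,W_\Dr)\) and \(\cC\in\MFst\) there is a natural isomorphism
\[
(f_*\pi^*\cD)\star\cC\cong\cC\star(f_*\pi^*\cD).
\]
\end{proposition}

\begin{proof}
We exhibit the two products as the two ends of a Koszul factorization. Write \(X^g=g^{-1}Xg\) and \(Y_1^g=g^{-1}Y_1g\), and denote a pull-back by listing its arguments.

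Let \(\sY\) be the \(G\)-quotient of the space of tuples \((X,\xi_1,\xi_2,v,g,X',Y')\), with \(X',Y'\in\frg\), for which
\[
(X,\xi_1,\xi_2,v)\in\sX,\qquad(X,Y',v,g)\in\sC,\qquad(X',g^{-1}\xi_1,\xi_2,v)\in\sX.
\]
Let \(\sigma\colon\sY\to\sX\) be the first of these three maps. It presents \(\sY\) as an open subset of a vector bundle over \(\sX\). On \(\sY\) consider
\[
\cM=\cD(X,Y',v,g)\otimes\cC(X',g^{-1}\xi_1,\xi_2,v),
\]
the bundle \(E'=\End\cV\otimes(q^2\oplus q^{-2}t^2)\), and the sections
\[
a'=(X'-X,\ Y'-Y_1^g),\qquad b'=(Y_2-Y',\ X'-X^g)
\]
of \(E'\) and \(E'^\vee\otimes t^2\), paired by the trace form. Both sections vanish transversally, since each prescribes the values of \(X'\) and \(Y'\). Expanding the products and using \(\Tr X^gY_1^g=\Tr XY_1\), we find
\[
\Tr(X^g-X)Y'+\Tr X'(Y_1^g-Y_2)+\langle a',b'\rangle=\Tr X(Y_1-Y_2).
\]
So \(\cM\otimes\K(a',b')\) is a factorization of \(\sigma^*W\). Moreover \(\det E'=t^{2n^2}\), so \(\det E'[-2n^2]\) is trivial. Lemma~\ref{lem:K} gives
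\begin{equation}\label{eq:two}
\sigma_*\bigl(\cM|_{Z(a')}\bigr)\cong\sigma_*\bigl(\cM\otimes\K(a',b')\bigr)\cong\sigma_*\bigl(\cM|_{Z(b')}\bigr).
\end{equation}

On \(Z(a')\) the conditions defining \(\sY\) say that \(Y_1\), \(Y_1^g\) and \(Y_2\) each form a cyclic triple with \(X\) and \(v\). Hence \(Z(a')=\sZ\times_P\sX\) is the space of chains \(\xi_2\to g^{-1}\xi_1\xrightarrow{g}\xi_1\), and
\[
\cM|_{Z(a')}=\cD(X,Y_1^g,v,g)\otimes\cC(X,g^{-1}\xi_1,\xi_2,v)=\pi^*\cD\boxtimes\cC.
\]

On \(Z(b')\) the argument of \(\cC\) is \((X^g,g^{-1}\xi_1,\xi_2,v)\). Acting by \(g\), which fixes \(v\), we see that this is the point \((X,\xi_1,g\xi_2,v)\) of the quotient \(\sX\). The conditions defining \(\sY\) now concern \(Y_1\), \(gY_2g^{-1}\) and \(Y_2\). Hence \(Z(b')=\sX\times_P\sZ\) is the space of chains \(\xi_2\xrightarrow{g}g\xi_2\to\xi_1\), and
\[
\cM|_{Z(b')}\cong\cC(X,\xi_1,g\xi_2,v)\otimes\cD(X,Y_2,v,g)=\cC\boxtimes\pi^*\cD.
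\]

In both cases \(\sigma\) composes the chain. By flat base change and the projection formula, the outer terms of \eqref{eq:two} are \((f_*\pi^*\cD)\star\cC\) and \(\cC\star(f_*\pi^*\cD)\).
\end{proof}

This completes the proof of Theorem~\ref{thm:HC}.

\end{document}
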